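# Sharp rates for the quantization of martingale optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jourdain and Pagès approximate two measures in convex order by a primal $N$-quantization and a dual $K$-quantization. They approximate martingale couplings in one direction at rate $N^{-1/d}+K^{-1/d}$ and deduce that the transport values converge, without a rate. For strictly ordered marginals we prove that the whole set of martingale couplings is Lipschitz stable. This improves the Hölder exponent $1/2$ of Mattesini and Wiesel to $1$. For smooth costs and bounded densities we prove that the quantized value converges at the optimal second-order rate $N^{-2/d}+K^{-2/d}$, up to a logarithm when $d=2$. No regularity of the optimizers is assumed. Without strictness, convergence can be arbitrarily slow in every dimension $d\ge2$.

## 1. Introduction

### 1.1 Setting

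Let $\mathcal P_1$ be the set of probability measures on $\mathbb R^d$ with finite first moment, and let $\preceq$ be the convex order. Write $\Pi(\mu,\nu)$ for the couplings $\pi=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$, and $\mathcal M(\mu,\nu)$ for those in which $\pi_x$ has mean $x$. By Strassen's theorem, $\mathcal M(\mu,\nu)\neq\emptyset$ if and only if $\mu\preceq\nu$. The martingale and weak martingale transport values are
$$V_c(\mu,\nu)=\inf_{\pi\in\mathcal M(\mu,\nu)}\int c\,d\pi,\qquad V^G(\mu,\nu)=\inf_{\pi\in\mathcal M(\mu,\nu)}\int G(x,\pi_x)\,\mu(dx).$$
The distance $W_1$ between couplings uses the metric $|x-x'|+|y-y'|$, and $d_H$ is the associated Hausdorff distance. We write $\mu(\varphi)=\int\varphi\,d\mu$, and $B_R$ for the closed ball of radius $R$ about $0$.

Let $X\sim\mu$ and $Y\sim\nu$ be bounded.

* An *optimal primal quantization* $\hat X=q(X)$ minimizes $\mathbb E|X-\hat X|^2$ among nearest-neighbour projections $q$ onto at most $N$ points. It is stationary: $\mathbb E[X|\hat X]=\hat X$.
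* An *optimal dual quantization* $\check Y$ minimizes $\mathbb E|\check Y-Y|^2$ among variables with at most $K$ values and $\mathbb E[\check Y|Y]=Y$. It exists for $K\ge d+1$ [PW].

Let $\hat\mu^N$ and $\check\nu^K$ be the laws of any such quantizations. If $\mu\preceq\nu$, then $\hat\mu^N\preceq\check\nu^K$, and $V_c(\hat\mu^N,\check\nu^K)$ is the value of a finite linear program.

### 1.2 Previous results

Jourdain and Pagès [JP, Theorem 3.1] prove that each $\pi\in\mathcal M(\mu,\nu)$ lies within Wasserstein distance $O(N^{-1/d}+K^{-1/d})$ of $\mathcal M(\hat\mu^N,\check\nu^K)$. Their approximations also converge in the adapted Wasserstein distance. The reverse direction rests on compactness, so they obtain convergence of the values without a rate.

On the line, the value is continuous in the marginals [BP, W], and Guo and Obłój [GO] give a first-order rate for a relaxed scheme. For $d\ge2$ continuity fails [BJ]. For the martingale Benamou–Brenier problem it fails even at irreducible compactly supported pairs [BHP]. The discretization estimate of De March [DM, Proposition 5.1] is conditional on Lipschitz dual optimizers.

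The strongest positive results I know for $d\ge2$ concern the following class.

**Definition.** Let $I=\operatorname{int}\operatorname{conv}\operatorname{supp}\nu$. A pair $\mu\preceq\nu$ in $\mathcal P_1$ is *strict* if $\operatorname{supp}\mu$ is a compact subset of $I$ and $\mu(\varphi)<\nu(\varphi)$ for every convex Lipschitz $\varphi$ that is not affine on $I$.

Equivalently, the pair is irreducible and $\operatorname{supp}\mu$ is a compact subset of $I$ (Remark 6).

* Ercan [E, Theorem 1.10] proves qualitative stability at strict pairs, in the adapted Wasserstein distance.
* Mattesini and Wiesel [MW, Theorem 1.4] assume that $\nu$ is not carried by a hyperplane. They also assume that *every* approximating pair has a martingale coupling whose density with respect to the product measure lies in a fixed interval $[a,1/a]$. For Lipschitz costs they obtain Hölder stability in $W_1$. The exponent is $1/2$ for uniformly bounded supports and $(1-1/p)/2$ for uniformly bounded $p$-th moments.

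### 1.3 New results

**Theorem 1 (second-order convergence).** *Let $\mu\preceq\nu$ have compact supports and bounded densities. If $d\ge2$, assume that the pair is strict. There is $C=C(\mu,\nu)$ such that, for all $N\ge1$, $K\ge d+1$ and all $c\in C^1(\mathbb R^{2d})$ with Lipschitz gradient,*
$$\big|V_c(\hat\mu^N,\check\nu^K)-V_c(\mu,\nu)\big|\le C\operatorname{Lip}(\nabla c)\big(\lambda_NN^{-2/d}+K^{-2/d}\big).$$
*Here $\lambda_N=1$ if $d\ne2$, and $\lambda_N=\log(2N)$ if $d=2$. One can take $\lambda_N=1$ also for $d=2$ if*
$$\inf\{r^{-d}\mu(B(x,r)):x\in\operatorname{supp}\mu,\ 0<r\le1\}>0.\tag{1}$$
*The exponent $2/d$ is optimal for every such pair.*

For the next theorem put
$$\omega(t)=t+\sup\Big\{\int|y|\,d\theta:\ 0\le\theta\le\nu,\ \theta(\mathbb R^d)\le t\Big\}.$$
Then $\omega(0+)=0$, and $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. Moreover $\omega(t)\le Ct$ if $\nu$ has compact support, and $\omega(t)\le t+Ct^{1-1/p}$ if $\nu$ has a $p$-th moment.

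**Theorem 2 (Lipschitz stability).** *Let $(\mu,\nu)$ be strict. Let $\mu'\preceq\nu'$ be any pair in $\mathcal P_1$, and put $\varepsilon=W_1(\mu,\mu')+W_1(\nu,\nu')$. The following hold with constants independent of $(\mu',\nu')$.*

*(i) $\ \varepsilon\le d_H\big(\mathcal M(\mu,\nu),\mathcal M(\mu',\nu')\big)\le C\omega(\varepsilon)$.*

*(ii) If $\mu'$ is carried by a compact set $J\subset I$, then this Hausdorff distance is at most $C_J\,\varepsilon$.*

*(iii) Suppose that $\nu$ has compact support, and that $G$ is Lipschitz on $\mathbb R^d\times(\mathcal P_1,W_1)$ and convex in its second argument. Then $|V^G(\mu',\nu')-V^G(\mu,\nu)|\le C\operatorname{Lip}(G)\,\varepsilon$.*

Under the hypotheses of [MW], part (ii) applies (Remark 6). It replaces both of their exponents by $1$, and it needs only first moments. Part (i) assumes nothing about the perturbed pair beyond convex order. For strict compactly supported pairs it makes the estimate of [JP] two-sided:
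$$d_H\big(\mathcal M(\mu,\nu),\mathcal M(\hat\mu^N,\check\nu^K)\big)\le C(N^{-1/d}+K^{-1/d}).$$

Strictness is not assumed in [JP]. The last theorem shows that no rate holds if it is simply dropped.

**Theorem 3 (no rate in general).** *Let $d\ge2$ and let $\mu$ be uniform on $[-1,1]^d$. There is a smooth cost $c$ with bounded derivatives that has the following property. For every sequence $\varepsilon_n\to0$ there is $\nu\succeq\mu$, with compact support and bounded density, such that*
$$V_c(\mu,\nu)-V_c(\hat\mu^n,\check\nu^n)\ge\varepsilon_n\quad\text{for all large }n.$$

The main difficulty is in Theorem 1. Stationarity gives second-order errors for smooth integrands, but the dual potentials need not be smooth and the optimal hedge $h$ is a priori only bounded. We show that $h(x)-\int\nabla_xc(x,y)\,\pi_x(dy)$ is monotone up to a linear term. We then use this fact and the density bound on $\nu$ to control the oscillation of $h$ itself. I do not know whether the logarithm for $d=2$ is needed when (1) fails.

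## 2. Proof of Theorem 2

In this section $(\mu,\nu)$ is strict, $m\in I$ is its common mean, and $J\subset I$ is a compact set containing $\operatorname{supp}\mu$. Call $(\mu',\nu')\in\mathcal P_1^2$ *$(J,\varepsilon)$-close* if the two measures have the same mean, $\mu'(J)=1$, and $W_1(\mu,\mu')+W_1(\nu,\nu')\le\varepsilon$.

The first lemma is a compactness argument. A version for $W_\infty$ appears in [BLS].

**Lemma 4.** *There is $\varepsilon_0>0$ such that every $(J,\varepsilon_0)$-close pair is in convex order.*

*Proof.* We may assume $m\in J$. If the claim fails, there are $(J,1/n)$-close pairs $(\mu_n,\nu_n)$ and convex $\varphi_n:\mathbb R^d\to\mathbb R$ with $\nu_n(\varphi_n)<\mu_n(\varphi_n)$. After subtracting an affine function, $\varphi_n\ge0=\varphi_n(m)$.

Choose $x_n\in J$ and $p_n\in\partial\varphi_n(x_n)$ with $|p_n|$ maximal. Replace $\varphi_n$ by the supremum of its supporting affine functions at points of $J$. This leaves it unchanged on $J$, does not increase it elsewhere, and makes it $|p_n|$-Lipschitz. The strict inequality persists, so $p_n\ne0$, and we normalize $|p_n|=1$.

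Along a subsequence, $\varphi_n\to\varphi$ locally uniformly, $x_n\to x\in J$, and $p_n\to p\in\partial\varphi(x)$. The uniform Lipschitz bound gives $\nu(\varphi)\le\mu(\varphi)$, so $\varphi$ is affine on $I$. Since $\varphi\ge0=\varphi(m)$, it vanishes on $I$. This contradicts $|p|=1$. ∎

For $\kappa,\pi\in\Pi(\mu',\nu')$ define
$$b_\kappa(x)=\int(y-x)\,\kappa_x(dy),\qquad\beta(\kappa)=\int|b_\kappa|\,d\mu',\qquad \mathrm{TV}(\kappa,\pi)=(\kappa-\pi)^+(\mathbb R^{2d}).$$
As in [MW], we move a coupling to the new marginals and then repair its bias $b_\kappa$. The improvement comes from a repair whose cost is linear in the bias, in the spirit of Robinson's error bound for convex systems.

**Lemma 5.** *There are $\varepsilon_1,\Lambda>0$ with the following property. For every $(J,\varepsilon_1)$-close pair and every $\kappa\in\Pi(\mu',\nu')$, there is $\pi\in\mathcal M(\mu',\nu')$ with $\mathrm{TV}(\kappa,\pi)\le\Lambda\beta(\kappa)$.*

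*Proof.* Choose $a>0$ such that the closed $a$-neighbourhood $J^a$ of $J$ lies in $I$. Let $\varepsilon_0$ be given by Lemma 4 for $J^a$, and put $\varepsilon_1=\varepsilon_0/2$. In particular $\mathcal M(\mu',\nu')\ne\emptyset$.

Write $b=b_\kappa$, $\beta=\beta(\kappa)$ and $s=\beta/\eta$, where $\eta>0$ is a small constant fixed below. If $\beta=0$, take $\pi=\kappa$. If $s\ge1$, every $\pi$ satisfies $\mathrm{TV}(\kappa,\pi)\le\beta/\eta$. Otherwise put
$$t(x)=\min\Big\{1,\ s+\frac{|b(x)|}a\Big\},\qquad \tau=\int t\,d\mu',\qquad z(x)=x-\frac{1-t(x)}{t(x)}\,b(x).$$
Then $s\le\tau\le s+\beta/a$ and $|z(x)-x|\le a$. Define the probability measures
$$\mu_1=\frac{t\,\mu'}\tau,\qquad\mu_2=z_\#\mu_1,\qquad\nu_1=\int\kappa_x\,\mu_1(dx).$$
Since $\int b\,d\mu'=0$, both $\mu_2$ and $\nu_1$ have mean $\int(x+b)\,d\mu_1$.

We claim that $\mu_2\preceq\nu_1$. Put $\alpha=1-s/\tau\le\eta/a$. Then $\mu_1\ge(1-\alpha)\mu'$, and so
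$$W_1(\mu_2,\mu')\le\beta/\tau+\alpha\operatorname{diam}J\le C\eta.$$
Also $\nu_1=(1-\alpha)\nu'+\alpha\theta$ for some $\theta\in\mathcal P_1$. Let $w$ be the mean of $\theta$, and put $\nu_2=(1-\alpha)\nu'+\alpha\delta_w\preceq\nu_1$. If $m'$ is the mean of $\mu'$, comparing means gives $\alpha|w-m'|\le W_1(\mu_2,\mu')$. Hence
$$W_1(\nu_2,\nu')\le\alpha\int|y-m'|\,d\nu'+\alpha|w-m'|\le C\eta.$$
These constants do not depend on $\mu',\nu',\kappa$ or $\eta$. For a fixed small $\eta$, the pair $(\mu_2,\nu_2)$ is therefore $(J^a,\varepsilon_0)$-close. Lemma 4 gives $\mu_2\preceq\nu_2\preceq\nu_1$.

Take $\gamma\in\mathcal M(\mu_2,\nu_1)$ and set
$$\pi_x=(1-t(x))\,\kappa_x+t(x)\,\gamma_{z(x)}.$$
Its mean is $(1-t)(x+b)+tz=x$. The second marginal of $\pi$ is $\nu'-\tau\nu_1+\tau\nu_1=\nu'$. Finally, $\mathrm{TV}(\kappa,\pi)\le\tau\le(1/\eta+1/a)\beta$. ∎

**Proof of Theorem 2.** The lower bound in (i) follows by projecting onto the marginals.

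*Step 1: from total variation to $W_1$.* Let $\theta\ge0$ have mass at most $t$. Transporting $\theta$ along an optimal plan from $\mu'$ to $\mu$, or from $\nu'$ to $\nu$, gives
$$\int|x|\,d\theta\le Ct+\varepsilon\ \text{ if }\theta\le\mu',\qquad\int|y|\,d\theta\le\omega(t)+\varepsilon\ \text{ if }\theta\le\nu'.\tag{2}$$
Let $\kappa,\tilde\kappa\in\Pi(\mu',\nu')$ satisfy $\mathrm{TV}(\kappa,\tilde\kappa)\le t$. Applying (2) to the marginals of $(\kappa-\tilde\kappa)^\pm$, we get
$$W_1(\kappa,\tilde\kappa)\le\int|x|\,d|\kappa-\tilde\kappa|\le C(t+\varepsilon),\tag{3}$$
$$\int W_1(\kappa_x,\tilde\kappa_x)\,\mu'(dx)\le\int|y|\,d|\kappa-\tilde\kappa|\le2(\omega(t)+\varepsilon).\tag{4}$$
For the first inequality in (3), replace a $1$-Lipschitz test function $\varphi(x,y)$ by $\varphi(x,y)-\varphi(0,y)$. This is allowed because the second marginals agree. The same bounds hold for two couplings in $\Pi(\mu,\nu)$.

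*Step 2: changing the marginals.* This is the shadow construction of [EN], used as in [MW]. Given $\pi\in\mathcal M(\mu,\nu)$, take a Markov chain $(X',X,Y,Y')$ with $(X,Y)\sim\pi$, where $(X',X)$ and $(Y,Y')$ are $W_1$-optimal couplings of $(\mu',\mu)$ and $(\nu,\nu')$. Let $\kappa$ be the law of $(X',Y')$. Since $\mathbb E[Y-X|X,X']=0$,
$$W_1(\pi,\kappa)\le\varepsilon,\qquad\beta(\kappa)\le\varepsilon.$$
If $P$ is the kernel from $Y$ to $Y'$, then $\kappa_{X'}=\mathbb E[\pi_XP\,|X']$. For $G$ as in (iii), Jensen's inequality gives
$$\int G(x,\kappa_x)\,d\mu'\le\mathbb E\,G(X',\pi_XP)\le\int G(x,\pi_x)\,d\mu+\operatorname{Lip}(G)\,\varepsilon.$$

The same construction works with the two pairs exchanged. It then produces a coupling in $\Pi(\mu,\nu)$, which Lemma 5 repairs at total variation cost $\Lambda\varepsilon$. By (3) and (4), it therefore only remains to find $\pi'\in\mathcal M(\mu',\nu')$ with
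$$\mathrm{TV}(\kappa,\pi')\le C\omega(\varepsilon),\qquad\text{and with }\ \mathrm{TV}(\kappa,\pi')\le C_J\,\varepsilon\ \text{ in case (ii)}.$$
Since $\mathrm{TV}\le1$, we may assume that $\varepsilon$ is small. Case (ii) is then Lemma 5, applied to $J\cup\operatorname{supp}\mu$.

*Step 3: outliers.* In general, let $J\subset I$ be a compact neighbourhood of $\operatorname{supp}\mu$. Then $\alpha:=\mu'(J^c)\le C\varepsilon$. Pick any $\gamma\in\mathcal M(\mu',\nu')$, and let $\gamma^{\rm out}$ be its restriction to $J^c\times\mathbb R^d$. Let $\mu^{\rm in},\nu^{\rm in}$ be the marginals of $\gamma-\gamma^{\rm out}$. By (2), the pair $(\mu^{\rm in},\nu^{\rm in})/(1-\alpha)$ is $(J,C\omega(\varepsilon))$-close.

The measure $\mathbf 1_J(x)\frac{d\nu^{\rm in}}{d\nu'}(y)\,\kappa(dx,dy)$ has mass at least $1-2\alpha$, and its marginals are dominated by $\mu^{\rm in}$ and $\nu^{\rm in}$. Add any coupling of the two remainders, to obtain a coupling $\kappa^{\rm in}$ of $\mu^{\rm in}$ and $\nu^{\rm in}$.

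Then $\tilde\kappa=\kappa^{\rm in}+\gamma^{\rm out}$ lies in $\Pi(\mu',\nu')$, and $\mathrm{TV}(\kappa,\tilde\kappa)\le2\alpha$. By (4), $\beta(\tilde\kappa)\le C\omega(\varepsilon)$. Repair $\kappa^{\rm in}/(1-\alpha)$ by Lemma 5, multiply by $1-\alpha$, and add back $\gamma^{\rm out}$. This gives $\pi'$. ∎

**Remark 6 (comparison of hypotheses).** The hypothesis of [E] is that $\mu$ has compact support, $\nu$ has full affine span, and some $\pi\in\mathcal M(\mu,\nu)$ dominates $a\,\mu\otimes\nu$ with $a>0$. This implies strictness. Indeed $\operatorname{supp}\mu\subset am+(1-a)\bar I\subset I$, and equality in Jensen's inequality for one $\pi_x\ge a\nu$ makes $\varphi$ affine on $I$.

Conversely, for a strict pair, Lemma 4 shows that a small dilation of $\mu$ about $m$ is still dominated by $\nu$. Mixing a corresponding martingale kernel with $\nu$ gives such a $\pi$. The existence of $\pi$ implies irreducibility, and [E] shows that it follows from irreducibility when $\operatorname{supp}\mu$ is a compact subset of $I$.

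Under the hypotheses of [MW], the limit pair inherits the density bounds and $\mu$ has bounded support, as shown there. So the limit pair is strict. Moreover, transport a kernel lying between $a\nu_n$ and $\nu_n/a$ along an optimal plan from $\nu_n$ to $\nu$. This shows that $\mu_n$-almost every $x$ is within $W_1(\nu_n,\nu)/a$ of the mean of a probability measure lying between $a\nu$ and $\nu/a$. These means lie in a compact subset of $I$. So Theorem 2(ii) applies for all large $n$, with a fixed $J$.

## 3. Three tools for Theorem 1

In Sections 3 and 4 the hypotheses of Theorem 1 hold, both measures are carried by $B_R$ with $R\ge1$, and constants depend only on $\mu$ and $\nu$. Call a cost *normalized* if
$$\operatorname{Lip}(\nabla c)\le1,\qquad|\nabla_xc(x,y)|\le|y|,\qquad|\nabla_yc(x,y)|\le|x|.$$

### 3.1 A bounded hedge

Dual attainment under related conditions is known; see [BLO, CMS]. We need the following form.

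**Lemma 7.** *Let $c$ be normalized and let $\pi\in\mathcal M(\mu,\nu)$ be optimal. There are a Borel set $S\subset B_R$ with $\mu(S)=1$ and bounded Borel functions $f:S\to\mathbb R$, $h:S\to\mathbb R^d$ with $|h|\le C$, such that the following holds. Put*
$$\ell_x(y)=f(x)+h(x)\cdot(y-x)-c(x,y),\qquad u(y)=\sup_{x\in S}\ell_x(y)\qquad(y\in\mathbb R^d).$$
*For every $x\in S$, the measure $\pi_x$ is carried by $B_R$, has mean $x$, and satisfies $u=\ell_x$ $\pi_x$-almost everywhere.*

*Proof.* It suffices to find $f,h$ and a function $g$ such that $\ell_x\le-g$ on $\operatorname{supp}\nu$ for $\mu$-almost every $x$, with equality $\pi$-almost everywhere.

For $d=1$ this is [BLO, Theorem 2.4 and Remark 2.5]. That result applies to any compactly supported pair in convex order, provided $c$ is $L$-Lipschitz and $c(x,\cdot)+v$ is convex for an $L$-Lipschitz $v$, both on the convex hull of the support. It gives Lipschitz $f,g$ and $|h|\le6L$. We take $v(y)=y^2/2$.

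Now let the pair be strict. The oscillation of $c$ on $B_R\times B_R$ is bounded by a constant. So Lemma 5 gives a constant $\Lambda'$ such that
$$V_c(\mu,\nu)=\inf_{\kappa\in\Pi(\mu,\nu)}\{\kappa(c)+\Lambda'\beta(\kappa)\}=\inf_{\kappa\in\Pi(\mu,\nu)}\ \max_{\|h\|_{L^\infty(\mu)}\le\Lambda'}\int\big[c(x,y)-h(x)\cdot(y-x)\big]\,d\kappa.$$
The integral is affine in each of $\kappa$ and $h$. It is weak* continuous in $h$, which ranges over a weak* compact ball. By the Kneser–Fan minimax theorem there is a single Borel $h$, with $|h|\le\Lambda'$, for which the infimum over $\kappa$ equals $V_c(\mu,\nu)$.

That infimum is a classical transport problem from $(\mathrm{id},h)_\#\mu$ to $\nu$ on compact spaces, with the continuous cost $((x,p),y)\mapsto c(x,y)-p\cdot(y-x)$. Let $\Phi(x,p)$ and $g(y)$ be continuous optimal Kantorovich potentials, and put $f(x)=\Phi(x,h(x))$. Then $\ell_x\le-g$. Since $\mu(f)+\nu(g)=\pi(c)$, equality holds $\pi$-almost everywhere. ∎

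### 3.2 Oscillation of monotone maps

Let $\mathcal Q_r$ be the standard partition of $\mathbb R^d$ into half-open cubes of side $r$. For $Q\in\mathcal Q_r$, let $Q^*$ be its closed $2r$-neighbourhood. For a possibly multivalued map $T$ defined on a subset of $\mathbb R^d$, put $o_T(Q)=\operatorname{diam}T(Q^*)$, with $\operatorname{diam}\emptyset=0$. Write $o_T(z,r)=o_T(Q)$ when $z\in Q\in\mathcal Q_r$.

**Lemma 8.** *Let $T$ be monotone, with graph in $B_M\times B_M$, and let $0<r\le M$. Then $\sum_{Q\in\mathcal Q_r}o_T(Q)\le C_{d,M}\,r^{1-d}$. Consequently, if a random vector $Z$ and an event $A$ satisfy $\mathbb P(\{Z\in Q\}\cap A)\le w\,r^d$ for all $Q\in\mathcal Q_r$, then*
$$\mathbb E[o_T(Z,r);A]\le C_{d,M}\,w\,r.\tag{5}$$

The proof uses Minty's parametrization, as in Alberti and Ambrosio [AA]. A related estimate for gradients is in [CDM].

*Proof.* We use standard facts from [BC, Chapter 21]. The map $T$ has a maximal monotone extension $\tilde T$ with range in $B_M$. This extension is defined everywhere and is upper semicontinuous, with compact convex values. The map $\Psi=(\mathrm{id}+\tilde T)^{-1}$ is single-valued and $1$-Lipschitz on $\mathbb R^d$.

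The set $H_Q=(\mathrm{id}+\tilde T)(Q^*)=\Psi^{-1}(Q^*)$ is therefore compact and connected, and $o_T(Q)\le\operatorname{diam}H_Q+Cr$. Slicing orthogonally to a diameter of $H_Q$ shows that its $r$-neighbourhood has volume at least $C^{-1}r^{d-1}\operatorname{diam}H_Q$. This neighbourhood lies in $\Psi^{-1}(Q^{**})$, where $Q^{**}$ is the closed $3r$-neighbourhood of $Q$.

Only the $O(r^{-d})$ cubes for which $Q^*$ meets $B_M$ contribute. For these cubes the sets $\Psi^{-1}(Q^{**})$ have bounded overlap and lie in a fixed ball. Hence $r^{d-1}\sum_Q\operatorname{diam}H_Q\le C$, which proves the first claim. Summing over cubes gives (5). ∎

### 3.3 Local behaviour of optimal quantizers

Put $\rho=|X-\hat X|$, $\xi=|\check Y-Y|$, $\delta=N^{-1/d}$ and $\delta'=K^{-1/d}$. Comparison with cubic grids gives
$$\mathbb E\rho^2\le C\delta^2,\qquad\mathbb E\xi^2\le C\delta'^2,\tag{6}$$
with $C$ depending only on $d$ and $R$. Optimal cells can be much larger than $\delta$ or $\delta'$, so we need local tail bounds. Part (a) below is the micro–macro argument of Graf, Luschgy and Pagès [GLP]. Part (b) is an analogue for dual quantization.

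**Lemma 9.** *Let $Q\in\mathcal Q_r$.*

*(a) $\mathbb P(X\in Q,\ \rho>r/2)\le C(\delta/r)^{d+2}\,r^d$. Under (1), $\rho\le C\delta$ almost surely.*

*(b) If $r\ge\delta'$, then $\mathbb P(Y\in Q,\ \xi>r/2)\le C(\delta'/r)^{9/4}\,r^d$.*

*Proof of (a).* Let $E_n$ be the optimal squared error with $n$ points. By stationarity the optimal points lie in $B_R$. At least $n/2$ of them have mass at most $2/n$, and for large $n$ two of these are within $Cn^{-1/d}$ of each other. Send the cell of one to the other. By stationarity the squared error grows by the mass times the squared distance. Hence $E_{n-1}-E_n\le Cn^{-1-2/d}$.

Let $A$ be a set of diameter at most $r/4$. Adding a point of $A$ to the optimal $N$-point grid lowers the squared error by at least $3r^2/16$ on $\{X\in A,\ \rho>r/2\}$. Therefore
$$\mathbb P(X\in A,\ \rho>r/2)\le C\delta^{d+2}r^{-2}.$$
Covering $Q$ by a bounded number of such sets gives the first claim.

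If $x\in\operatorname{supp}\mu$ is at distance $r\le 2R$ from the grid, take $A=B(x,r/8)$. Then (1) gives $r^d\le C\delta^{d+2}r^{-2}$, so $r\le C\delta$. ∎

*Proof of (b).* For a finite set $\Gamma$, let $F_\Gamma(y)$ be the least variance of a probability measure on $\Gamma$ with mean $y$. Put $F_\Gamma=\infty$ outside $\operatorname{conv}\Gamma$. The optimal squared dual error is $D_n=\min_{|\Gamma|\le n}\nu(F_\Gamma)$. If $\Gamma$ contains the vertices of a cube of side $l$, then $F_\Gamma\le dl^2/4$ on that cube.

We recall the Delaunay description of $F_\Gamma$ (see [PW]). On $\operatorname{conv}\Gamma$, the function $F_\Gamma+|\cdot|^2$ is the convex envelope of $|\cdot|^2$ restricted to $\Gamma$. It is thus a maximum of finitely many affine functions. Write the first one that is active at $y$ as $w\mapsto|w|^2+R_y^2-|w-z_y|^2$. Then
$$F_\Gamma(w)\ge R_y^2-|w-z_y|^2\quad\text{for all }w,\qquad\text{with equality at }w=y.\tag{7}$$
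Every minimizing measure for $F_\Gamma(y)$ is carried by the sphere $|w-z_y|=R_y$, and hence by $B(y,2R_y)$.

*Step 1: $D_{n-1}-D_n\le Cn^{-1-2/d}$.* We may assume that $n$ is large and that the optimal grid $\Gamma$ has exactly $n$ points.

We first deal with distant grid points. Let $\Gamma'$ be $\Gamma$ together with the vertices of $[-2R,2R]^d$. For $y\in B_R$, apply (7) for $\Gamma'$ at the point $w\in B(y,R)$ nearest to $z_y$. This gives $R_y^2-((R_y-R)^+)^2\le4dR^2$, so $R_y\le3dR$. Hence
$$F_{\Gamma'\cap B_{7dR}}=F_{\Gamma'}\le F_\Gamma\quad\text{on }B_R.$$
If more than $2^d$ points of $\Gamma$ lie outside $B_{7dR}$, it follows that $D_{n-1}\le D_n$.

Otherwise, at least $n/2-2^d$ points of $\Gamma\cap B_{7dR}$ have $\check\nu^n$-mass at most $2/n$. Some $2^d+1$ of them lie in one cube of side $Cn^{-1/d}$. Whenever the quantizer takes one of these values, split it among the $2^d$ vertices of that cube, preserving the mean. This gives a dual quantization with at most $n-1$ values. By orthogonality of martingale increments, the squared error grows by at most $Cn^{-1}n^{-2/d}$.

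*Step 2: where $F$ is large.* From now on $\Gamma$ is the grid of the optimal $K$-quantization, $F=F_\Gamma$, and $0<s\le r$. Adding the vertices of a cube $Q'$ of side $s/\sqrt d$ reduces $F$ to at most $s^2/4$ on $Q'$. By Step 1,
$$\tfrac34\int_{Q'\cap\{F>s^2\}}F\,d\nu\le D_K-D_{K+2^d}\le C\delta'^{\,d+2}.$$
Covering $Q$ by such cubes, we get
$$\int_{Q\cap\{F>s^2\}}F\,d\nu\le C(r/s)^d\,\delta'^{\,d+2}.\tag{8}$$

*Step 3: where $F$ is small and $R_y$ is large.* We claim that
$$\operatorname{Leb}\{y\in Q:\ F(y)\le s^2,\ R_y>r/4\}\le Cs^2r^{d-2}.\tag{9}$$
This is trivial if $s^2>r^2/32$. Otherwise each $y$ in the set has $|z_y-y|^2\ge r^2/32$. So there is a signed coordinate vector $e$ with $(z_y-y)\cdot e\ge ar$, where $a=(32d)^{-1/2}$. By (7),
$$F(y+te)\ge2art-t^2\ge art\qquad(0\le t\le ar).$$
Consider the points of the set that share a given $e$. Any two of them on a segment of length $ar$ parallel to $e$ are within $s^2/(ar)$ of each other. Fubini's theorem and a sum over the $2d$ choices of $e$ give (9).

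*Step 4: conclusion.* For $\nu$-almost every $y$, the law of $\check Y$ given $Y=y$ attains $F(y)$. So $\mathbb P(\xi>r/2\mid Y=y)$ is at most $4F(y)/r^2$, and it vanishes unless $R_y>r/4$. By (8), (9) and the density bound on $\nu$,
$$\mathbb P(Y\in Q,\ \xi>r/2)\le Cr^d\big[(\delta'/r)^2(\delta'/s)^d+(s/r)^4\big].$$
Take $s=\delta'^{\,3/4}r^{1/4}$. The bracket becomes $(\delta'/r)^{2+d/4}+(\delta'/r)^3$. ∎

## 4. Proof of Theorem 1

Subtract $c(x,0)+c(0,y)-c(0,0)$ from $c$. By Taylor's formula, stationarity and (6), the subtracted terms contribute at most $C\operatorname{Lip}(\nabla c)(\delta^2+\delta'^2)$ to the error. After scaling, we may therefore assume that $c$ is normalized.

Take $\pi,S,f,h,\ell_x,u$ from Lemma 7. The function $u$ is $C$-Lipschitz on $\mathbb R^d$. The functions $\ell_x+|\cdot|^2/2$ are convex, and hence so is
$$U=u+|\cdot|^2/2.$$
Write $o_U$ for the oscillation, in the sense of Section 3.2, of the monotone map $\partial U$ restricted to $B_{R+1}$. Define the bounded function
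$$k(x)=\int\nabla_xc(x,y)\,\pi_x(dy).$$
Let $(X,Y)\sim\pi$ and $\hat X=q(X)$, and generate $\check Y$ from $Y$ with independent randomness. Put $V=V_c(\mu,\nu)=\mu(f)-\nu(u)$ and $\hat V=V_c(\hat\mu^N,\check\nu^K)$.

**Step 1: the error terms.** The law of $(\hat X,\check Y)$ is a martingale coupling; it is the one used in [JP]. Expand $c(\hat X,\check Y)$ about $(X,Y)$ and use $\mathbb E[\check Y|X,Y]=Y$. This gives
$$\hat V-V\le-\mathbb E[k(X)\cdot(X-\hat X)]+C(\delta^2+\delta'^2).\tag{10}$$

For the lower bound, let $(\hat X,Z)$ be optimal for $\hat V$, with $Z$ conditionally independent of $X$ given $\hat X$. Then $\mathbb E[X|\hat X,Z]=\hat X$, so $\mathbb E\,c(X,Z)\le\hat V+C\delta^2$. Also $\mathbb E[Z|X]=\hat X$. Taking expectations in $\ell_X(Z)\le u(Z)$, we get
$$\hat V-V\ge-\mathbb E[h(X)\cdot(X-\hat X)]-\mathbb E[u(\check Y)-u(Y)]-C\delta^2.\tag{11}$$

**Step 2: the term in $u$.** Since $U$ is differentiable $\nu$-almost everywhere and $\mathbb E|\check Y|^2\ge\mathbb E|Y|^2$,
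$$\mathbb E[u(\check Y)-u(Y)]\le\mathbb E\big[U(\check Y)-U(Y)-\nabla U(Y)\cdot(\check Y-Y)\big].$$
The integrand is at most $\xi\,|p-\nabla U(Y)|$ for any $p\in\partial U(\check Y)$. So it is at most $r\,o_U(Y,r)$ when $\xi\le r\le1$. It is at most $C\xi^2$ when $\xi>1/2$, because $u$ is Lipschitz.

Split into the events $\{\xi\le\delta'\}$, $\{2^{j-1}\delta'<\xi\le2^j\delta'\}$ for $j\ge1$ with $2^j\delta'\le1$, and the remainder, on which $\xi>1/2$. By (5), (6), the density bound on $\nu$ and Lemma 9(b),
$$\mathbb E[u(\check Y)-u(Y)]\le C\sum_{j\ge0}(2^j\delta')^2\,2^{-9j/4}+C\,\mathbb E\xi^2\le C\delta'^2.\tag{12}$$

**Step 3: monotone maps oscillate little within cells.** Let $X'$ be a conditionally independent copy of $X$ given $\hat X$. Put $\Delta=|X-X'|$ and $\rho'=|X'-\hat X|$. For bounded Borel $g:S\to\mathbb R^d$ define the seminorm
$$\mathcal E(g)=\mathbb E\big[\Delta\,|g(X)-g(X')|\big].$$
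By symmetry, $\mathbb E[g(X)\cdot(X-\hat X)]=\frac12\mathbb E[(g(X)-g(X'))\cdot(X-X')]$. In view of (10)–(12), it remains to prove
$$\mathcal E(h)+\mathcal E(k)\le C\lambda_N\delta^2.\tag{13}$$
Note that $\mathcal E(\mathrm{id})=\mathbb E\Delta^2\le C\delta^2$.

Put $r_j=2^j\delta$ and $w_j=2^{-j(d+2)}$. Define
$$A_0=\{\max(\rho,\rho')\le\delta\},\qquad A_j=\{r_j/2<\max(\rho,\rho')\le r_j\}\quad(j\ge1).$$
Only indices with $r_j\le4R$ occur, and there are $O(\log(2N))$ of them. Under (1) there are $O(1)$ of them, by Lemma 9(a).

Let $T:S\to\mathbb R^d$ be Borel and monotone, with $|T|\le C$. On $A_j$ we have $\Delta\le2r_j$, so $|T(X)-T(X')|\le o_T(X,r_j)$. By symmetry we may restrict to $\{\rho\ge\rho'\}$, at the cost of a factor $2$. Apply (5), using the density bound on $\mu$ for $j=0$ and Lemma 9(a) for $j\ge1$. This gives
$$\mathbb E\big[\Delta\,|T(X)-T(X')|;A_j\big]\le Cw_jr_j^2,\qquad\text{and hence}\qquad\mathcal E(T)\le C\delta^2.\tag{14}$$

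**Step 4: the map $T=h-k+\mathrm{id}$ is monotone.** For $x,x'\in S$ put
$$\sigma(x,x')=\int(u-\ell_{x'})\,d\pi_x\ge0.$$
Since $u=\ell_x$ holds $\pi_x$-almost everywhere, Taylor's formula in the first variable of $c$ gives
$$\sigma(x,x')\le f(x)-f(x')-\big(h(x')+k(x)\big)\cdot(x-x')+\tfrac12|x-x'|^2.$$
Adding the same inequality with $x$ and $x'$ exchanged, we obtain
$$0\le\sigma(x,x')+\sigma(x',x)\le\big(T(x)-T(x')\big)\cdot(x-x').$$
So $T$ is monotone, and (14) yields
$$\mathcal E(k)\le\mathcal E(h)+C\delta^2,\qquad\mathbb E[\sigma(X,X');A_j]\le Cw_jr_j^2.\tag{15}$$

**Step 5: the hedge when $d=1$.** We show that $h+\mathrm{id}$ is nondecreasing on $S$. Suppose that $x<x'$ and $h(x)-h(x')>x'-x$. Then $\ell_x-\ell_{x'}$ is strictly increasing. It is nonnegative $\pi_x$-almost everywhere, hence at some point $y\le x$. It is nonpositive $\pi_{x'}$-almost everywhere, hence at some point $y'\ge x'$. This is a contradiction. So (14) gives $\mathcal E(h)\le C\delta^2$, and (13) follows from (15).

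**Step 6: the hedge when $d\ge2$.** We claim that for $x,x'\in S$ and $0<t\le1$,
$$|h(x)-h(x')|\le|x-x'|+\frac{\sigma(x,x')}t+\int o_U(y,t)\,\pi_x(dy).\tag{16}$$
Let $y\in B_R$ satisfy $u(y)=\ell_x(y)$. Then $p=\nabla\ell_x(y)+y$ belongs to $\partial U(y)$. Put $p'=\nabla\ell_{x'}(y)+y$. Choose a unit vector $e$ with $(p'-p)\cdot e=|p'-p|$, and choose $p''\in\partial U(y+te)$. The function $\ell_{x'}+|\cdot|^2/2$ is convex and lies below $U$, so
$$\ell_{x'}(y)+\tfrac12|y|^2+t\,p'\cdot e\le U(y+te)\le U(y)+t\,p''\cdot e.$$
Therefore
$$|p'-p|\le\frac{u(y)-\ell_{x'}(y)}t+|p''-p|\le\frac{u(y)-\ell_{x'}(y)}t+o_U(y,t).$$
Also $|h(x)-h(x')|\le|p'-p|+|x-x'|$, because $\nabla_yc$ is $1$-Lipschitz. Integrating against $\pi_x$ proves (16).

Since $\nu$ has a bounded density, (5) gives $\mathbb E\,o_U(Y,t)\le Ct$. Evaluate (16) at $(X,X')$, multiply by $\Delta$, and integrate over $A_j$. With (15) we get
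$$\mathbb E\big[\Delta\,|h(X)-h(X')|;A_j\big]\le\mathbb E[\Delta^2;A_j]+Cr_j\Big(\frac{w_jr_j^2}t+t\Big).$$
Choose $t=r_j\sqrt{w_j}=2^{-jd/2}\delta\le1$, and sum over the indices that occur:
$$\mathcal E(h)\le C\delta^2\sum_j2^{j(1-d/2)}.$$
The sum is bounded if $d\ge3$ or if (1) holds. It is $O(\log(2N))$ if $d=2$. Together with (15), this proves (13).

**Step 7: optimality.** For $c=|y-x|^2$, every martingale coupling costs the difference of the second moments of its marginals. So $\hat V-V=\mathbb E\rho^2+\mathbb E\xi^2$. If a measure has bounded density, there is $a>0$ such that it gives mass at most $1/2$ to any union of $n$ balls of radius $an^{-1/d}$. Hence $\hat V-V\ge C^{-1}(N^{-2/d}+K^{-2/d})$. ∎

**Remark 10.** Optimality of the quantizers was used only through stationarity, (6) and Lemma 9. So the proof gives an error $O(\delta^2)$ in every dimension, with no logarithm, for any stationary primal quantization and any dual quantization that move points by at most $\delta\le1$. For example, on a cubic grid one may replace $\mu$ by its cell barycentres and split $\nu$ among the vertices.

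## 5. Proof of Theorem 3

Take $\psi\in C_c^\infty((-2,2))$ with $\psi(t)=t$ on $[-1,1]$, and put $c(x,y)=\psi(x_1)\psi(y_1)$. Let $\gamma_\pm$ be uniform on $\pm[2,4]$. For $|a|\le2$, the probability measure
$$\gamma^a=\big(\tfrac12+\tfrac a6\big)\gamma_++\big(\tfrac12-\tfrac a6\big)\gamma_-$$
has mean $a$.

**The measure $\nu$.** Partition $(-1,1]$ into intervals $I_i$ of length $2^{1-i}$, $i\ge1$. Cut $I_i$ into an even number of intervals of equal length $\theta_i$, to be chosen later. Call them alternately *lower* and *upper*, starting from the left.

For $X\sim\mu$, define $Y$ as follows. Put $Y_l=X_l$ for $l\ge2$. If $X_2$ lies in a lower interval, put $Y_1=X_1$. Otherwise draw $Y_1$ from $\gamma^{X_1}$. The law $\nu$ of $Y$ dominates $\mu$, is carried by $[-4,4]^d$, and has density at most $2^{-d}$.

Consider any martingale coupling of $\mu$ and $\nu$. Equality of second moments forces $Y_2=X_2$. Conditionally on this coordinate lying in a lower interval, $X_1$ and $Y_1$ have the same law, so $Y_1=X_1$ there. On the complementary event $\psi(Y_1)=0$. Therefore $V_c(\mu,\nu)=1/6$.

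**A cheaper coupling after quantization.** Let $\hat X=q(X)$ be an optimal $n$-quantization, with ties broken in a fixed order so that the cells are convex. Fix $i$. Let $L_i$ be the set of $x\in[-1,1]^d$ for which $x_2$ lies in a lower interval of $I_i$. Write $x^*=(-x_1,x_2,\dots,x_d)$, and put
$$\Omega=\{x\in L_i:\ q(x)=q(x+\theta_ie_2)\ \text{ and }\ q(x^*)=q(x^*+\theta_ie_2)\}.$$
Along any line, $q$ changes value at most $n$ times. Hence $\mu(L_i\setminus\Omega)\le n\theta_i$.

Define $\tilde Y$ like $Y$, with two changes:

* if $X\in\Omega$, let $\tilde Y$ be $X$ or $X^*$ with equal probabilities;
* if $X\in\Omega+\theta_ie_2$, draw $\tilde Y_1$ from $\gamma^{2X_1}$.

Since $\Omega^*=\Omega$, we still have $\tilde Y\sim\nu$. The bias $\mathbb E[\tilde Y-X|X]$ equals $-x_1e_1$ at $x\in\Omega$ and $x_1e_1$ at $x+\theta_ie_2$, and it vanishes elsewhere. These two points lie in the same cell, and $\mu$ is uniform. So $\mathbb E[\tilde Y|\hat X]=\mathbb E[X|\hat X]=\hat X$. Moreover
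$$\mathbb E\,c(X,\tilde Y)=\frac16-\int_\Omega x_1^2\,d\mu\le\frac16-\frac{2^{-i}}6+n\theta_i.$$

Apply the dual quantization kernel to $\tilde Y$. Paired with $\hat X$, the result has a law in $\mathcal M(\hat\mu^n,\check\nu^n)$. Since $c$ is Lipschitz, (6) gives
$$V_c(\mu,\nu)-V_c(\hat\mu^n,\check\nu^n)\ge\frac{2^{-i}}6-n\theta_i-C_0n^{-1/d},$$
where $C_0$ depends only on $d$ and $c$.

Choose $n_1<n_2<\cdots$ such that $\varepsilon_n+C_0n^{-1/d}\le2^{-i}/12$ for all $n\ge n_i$. Then choose $\theta_i\le2^{-i}/(12\,n_{i+1})$. For $n_i\le n<n_{i+1}$, the right-hand side above is at least $\varepsilon_n$. ∎
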